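\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Optical transmitter for quantum key distribution with ten fixed phase voltages over a 3:1 wavelength range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reconfigurable optical networks need quantum key distribution (QKD) transmitters that can change wavelength. A transmitter seeded by a tunable laser randomises its phase with a modulator, whose few phase values become uneven as the laser is tuned. Even with evenly spaced values, existing key-rate bounds fall away from the ideal decoy-state rate at high enough loss. Here we show that randomising the intensity removes both problems. If no gap between the phases reaches $90^\circ$, an explicit intensity jitter makes the output contain an exactly phase-randomised component. The asymptotic key rate against general attacks is then proportional to the transmittance, and the phase values need not be known. We prove that the condition is sharp: for any fixed relative tolerance on the detection statistics, linear scaling is impossible if a gap reaches $90^\circ$, or if there is any gap and the intensities stay bounded. Five phases are thus necessary and sufficient. For a modulator whose response is inversely proportional to wavelength, ten fixed voltages give linear scaling between 670~nm and 2010~nm. From 1260~nm to 1675~nm, at every loss, they retain 61\% of the single-photon key contribution of an ideal 0.4-photon source if the phases are unknown, and 96\% if they are known. The results are theoretical.
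\end{abstract}

\maketitle

\section*{Introduction}

Telecommunications networks increasingly assign wavelengths on demand, and their transmitters have to follow. The same holds for quantum key distribution (QKD), which must find a quiet channel among the classical traffic. Griffiths \textit{et al.}~\cite{Griffiths} met this need by injection locking a gain-switched Fabry-Perot laser to a tunable laser, and demonstrated QKD over 65~nm. Their pulses inherit the phase of the seed, whereas the decoy-state method~\cite{Hwang,Wang,LMC} assumes a uniformly random phase. They therefore applied one of ten phases with a modulator, and treated this as equivalent to continuous randomisation.

That equivalence is approximate in two ways. First, a finite set of coherent states can be discriminated unambiguously, so it must fail at high enough loss~\cite{Dusek,Tang}. Second, the phase produced by a given voltage changes with wavelength. Voltages that give evenly spaced phases in one channel give uneven phases in the others.

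Much is known about such sources. Cao \textit{et al.}~\cite{Cao} analysed evenly spaced phases, and Liu \textit{et al.}~\cite{Liu} gave closed-form bounds for that case. The work closest to ours is that of Sixto \textit{et al.}~\cite{Sixto}, who used semidefinite programming to treat arbitrary phase distributions, including phases known only to within an interval. Recent numerical frameworks combine imperfect randomisation with other device flaws~\cite{Navarrete,Wiesemann}. These analyses use a few bounded intensities. If the phase has a density that is bounded below, a perfectly randomised component can be split off~\cite{Curras,Nahar}, but a discrete phase distribution has no such part. Incoherent broadband sources avoid the problem by giving up phase control between symbols~\cite{Kumar}.

Here we determine exactly which finite sets of phases allow a key rate linear in the transmittance $\eta$. They are the sets whose largest gap is less than $90^\circ$. The transmitter that achieves this varies its intensity at random, and needs only an upper bound on the gap. We also show that every discrete-phase transmitter with bounded intensities is limited to a rate $o(\eta)$, in the sense defined below. The improvement therefore cannot be obtained by a better analysis of the earlier designs.

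\section*{Transmitter design}

The transmitter consists of a tunable source of coherent pulses, such as that of Ref.~\cite{Griffiths}, followed by a phase modulator and an intensity modulator. Each symbol occupies two time bins. The pulse pattern selects the early mode $e$, the late mode $l$, or the mode $+$, where $\pm=(e\pm l)/\sqrt2$. Both modulators hold their values for the whole symbol. No relative phase of $\pi$ is applied, so the encoding does not depend on the half-wave voltage.

We write $\ket{z;u}$ for the coherent state of amplitude $z$ in mode $u$, and $\ket{n_u}$ for $n$ photons in that mode. The label $u$ is dropped when only one mode is involved. We assume that these states are prepared exactly, that the intensities are calibrated, and that the devices have no memory, side channels or intensity-dependent phase.

The phase modulator has $N$ voltage levels, which produce phases $\theta_0,\dots,\theta_{N-1}$. These are constant during a run but may be unknown to the users. A common offset may be known to the eavesdropper, Eve. The users know only that the gaps between neighbouring phases on the circle are at most $\Delta<\pi/2$.

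To send a \emph{jittered} pulse of nominal intensity $\mu$, Alice chooses a level uniformly. Independently, she multiplies the amplitude by $e^t$, where $t$ has the probability density
\begin{equation}
J(t)=\frac{2}{\pi\Delta}\ln\coth\frac{\pi|t|}{2\Delta}.
\end{equation}
The value of $t$ is kept private and need not be recorded. The output is
\begin{equation}
\sigma=\frac1N\sum_k\int dt\,J(t)\proj{\sqrt\mu\,e^{t+i\theta_k}}.
\end{equation}
Integrating the series $\ln\coth y=2\sum_{m\,\mathrm{odd}}e^{-2my}/m$ term by term shows that $J$ is normalised, and that the mean photon number is
\begin{equation}
\bar n=\mu\sum_{m\,\mathrm{odd}}\frac{8}{m^2\pi^2-4\Delta^2}=\mu\,\frac{\tan\Delta}{\Delta}.
\end{equation}

\section*{QKD application}

We use the three-state time-bin protocol~\cite{Tamaki,Rusca}. In each round Alice independently chooses a mode $u\in\{e,l,+\}$, with $e$ and $l$ equally likely, and sends a signal or a test pulse. The signal is either $\sigma$ or the state of Lemma~\ref{sparse} below, and its level is never disclosed. The test pulses are $\sigma$, the vacuum, and the weak decoys $\ket{xe^{i\theta_k}}$ and $\ket{2xe^{i\theta_k}}$, where $0<2x<\sqrt\mu$. For the decoys she later announces the level $k$.

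Bob measures either the arrival time (Z basis) or the modes $\pm$ (X basis). His detectors are insensitive to coherence between different total photon numbers. Double clicks are assigned at random, and we make the usual assumption that the probability of a detection is independent of his basis. A key round is one in which Alice sends a signal in mode $e$ or $l$ and Bob measures Z. We denote the gain and the quantum bit error rate of these rounds by $Q$ and $E$.

The channel is estimated from the test rounds in which Bob measures X. For each mode $u$ and outcome $b=\pm$, let $q_\sigma$, $q(0)$, $q_k(x)$ and $q_k(2x)$ be the observed frequencies of $b$ for the respective test pulses. Define
\begin{align}
d_k&=\frac{e^{4x^2}q_k(2x)-2e^{x^2}q_k(x)+q(0)}{2x^2},\label{dk}\\
\underline Y(b|u)&=\min_k d_k-\beta q_\sigma,\nonumber\\
\overline Y(b|u)&=\max_k d_k+\beta q_\sigma,\nonumber
\end{align}
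where, with $r=2x/\sqrt\mu$,
\begin{equation}
w=\frac{2\pi}{N\Delta}\,e^{-\mu(\sec\Delta-1)},\qquad
\beta=\frac{2r\,e^{\mu}}{(1-r)\,w\mu}.
\label{w}
\end{equation}
The estimates of the single-photon yield and phase-error yield are
\begin{align}
Y&=\tfrac12\sum_{u=e,l}\ \sum_{b=\pm}\underline Y(b|u),\\
B&=\tfrac12\big[\overline Y(-|+)+\overline Y(+|e)+\overline Y(+|l)-\underline Y(+|+)\big].\nonumber
\end{align}
None of these formulas contains the phases $\theta_k$.

\section*{Transmitter characterisation}

An ideal transmitter emits $\rho_\mu=e^{-\mu}\sum_n\mu^n\proj n/n!$, the average of $\proj{\sqrt\mu e^{i\varphi}}$ over all $\varphi$. Our first result is that the jittered output contains this state exactly.

\begin{theorem}\label{dom}
For any $N$ phases with gaps at most $\Delta<\pi/2$, the operator inequality $\sigma\ge w\rho_\mu$ holds.
\end{theorem}

Thus $\sigma$ cannot be distinguished from a source that emits $\rho_\mu$ with probability $w$ and some other state otherwise. There is no additive error for Eve to amplify by exploiting loss.

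All operators below are bounded, so it is enough to test inequalities on vectors $\ket\psi$ with bounded photon number. For such a vector we write $\ev A=\bra\psi A\ket\psi$ and $\braket{\psi|z}=e^{-|z|^2/2}F(z)$, where $F(z)=\sum_nF_nz^n$ is a polynomial. Then
\begin{equation}
F_1=\braket{\psi|1},\qquad \sum_n|F_n|^2\mu^n=e^\mu\ev{\rho_\mu}.
\label{parseval}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dom}]
Let $H(z)=|\braket{\psi|z}|^2$. Take one gap, of width $\gamma\le\Delta$, and rotate it to the wedge $0\le\arg z\le\gamma$. Following the Phragm\'en--Lindel\"of method, put
\[
g(z)=F(z)\exp\!\Big(-\frac{z^2e^{-i\gamma}}{2\cos\gamma}\Big).
\]
In the wedge, $\mathrm{Re}(z^2e^{-i\gamma})$ lies between $|z|^2\cos\gamma$ and $|z|^2$, and takes the lower value on both edges. Hence
\begin{equation}
e^{-|z|^2(\sec\Delta-1)}H(z)\le|g(z)|^2\le H(z),
\label{gH}
\end{equation}
with $|g|^2=H$ on the edges.

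Set $z=\sqrt\mu\,e^{t+i\varphi}$. Then $g$ is bounded and holomorphic on the strip $0\le\varphi\le\gamma$, so it is the Poisson integral of its boundary values. At $t=0$ the kernels for the two edges are $P(t,\varphi)$ and $P(t,\gamma-\varphi)$, where
\[
P(t,\varphi)=\frac{1}{2\gamma}\,\frac{\sin(\pi\varphi/\gamma)}{\cosh(\pi t/\gamma)-\cos(\pi\varphi/\gamma)}.
\]
Together they have mass one. The Cauchy--Schwarz inequality therefore gives
\begin{align*}
|g(\sqrt\mu e^{i\varphi})|^2\le\int dt\,\big[&P(t,\varphi)H(\sqrt\mu e^t)\\
&+P(t,\gamma-\varphi)H(\sqrt\mu e^{t+i\gamma})\big].
\end{align*}
We integrate over $\varphi$, using Eq.~\eqref{gH} on the left and
\[
\int_0^\gamma P(t,\varphi)\,d\varphi=\frac1\pi\ln\coth\frac{\pi|t|}{2\gamma}\le\frac\Delta2J(t)
\]
on the right. Each distinct phase borders two gaps, and repeated phases only add to the right-hand side. Summing over the gaps gives
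$2\pi e^{-\mu(\sec\Delta-1)}\ev{\rho_\mu}\le N\Delta\ev\sigma$.
\end{proof}

The jittered pulses also control the multi-photon part of the decoys. Let
\begin{align*}
G_k(x)&=e^{x^2}\proj{xe^{i\theta_k}},\\
D_k&=[G_k(2x)-2G_k(x)+G_k(0)]/(2x^2),
\end{align*}
so that $D_k$ is the operator corresponding to Eq.~\eqref{dk}.

\begin{lemma}\label{decoy}
There are weights $a_k\ge0$ with sum one, depending only on the phases, such that
\[
-\beta\sigma\le\proj1-\sum_ka_kD_k\le\beta\sigma .
\]
\end{lemma}

\begin{proof}
If the points $e^{2i\theta_k}$ all lay in an open half-plane bounded by a line through the origin, some closed arc of length $\pi/2$ would contain no $\theta_k$. So the origin is in their convex hull, and we choose $a_k$ with $\sum_ka_ke^{2i\theta_k}=0$.

Expand $\ev{G_k(x)}=|F(xe^{i\theta_k})|^2=\sum_jc_{kj}x^j$. The second difference removes the terms $j=0,1$ and leaves
\[
\ev{D_k}=c_{k2}+\sum_{j\ge3}(2^{j-1}-1)\,c_{kj}\,x^{j-2}.
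\]
Here $c_{k2}=|F_1|^2+2\,\mathrm{Re}(F_2\bar F_0e^{2i\theta_k})$, whose weighted average is $|F_1|^2$. By Cauchy--Schwarz, Eq.~\eqref{parseval} and Theorem~\ref{dom},
\[
|c_{kj}|\le\sum_{m+n=j}|F_m||F_n|\le\mu^{-j/2}e^\mu\ev\sigma/w .
\]
Finally, $\sum_{j\ge3}2^{j-1}x^{j-2}\mu^{-j/2}=2r/[\mu(1-r)]$.
\end{proof}

If the phases are known, only a small fraction of the signals needs to be jittered.

\begin{lemma}\label{sparse}
Let $M\ge1$, and let the probabilities $p_k$ satisfy $\sum_kp_ke^{ij\theta_k}=0$ for $j=1,\dots,M$. For $0<\nu<\mu$, put $\tau=\sum_kp_k\proj{\sqrt\nu e^{i\theta_k}}$ and choose $s>0$ with
\begin{equation}
s^2\ge\frac{e^{\mu-\nu}(\nu/\mu)^{M+2}}{w\,(1-\nu/\mu)}.
\label{s}
\end{equation}
Then
\[
\frac{\tau+s\sigma}{1+s}\ge\frac{\nu e^{-\nu}}{(1+s)^2}\proj1 .
\]
\end{lemma}

\begin{proof}
The conditions on $p_k$ give
\[
\sum_kp_ke^{-i\theta_k}F(\sqrt\nu e^{i\theta_k})=\sqrt\nu F_1+\!\sum_{n\ge M+2}\!\phi_nF_n\nu^{n/2}
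\]
with $|\phi_n|\le1$. Apply Cauchy--Schwarz to both sums, using Eq.~\eqref{parseval} and Theorem~\ref{dom} for the second. This yields $\sqrt\nu e^{-\nu/2}|F_1|\le\ev\tau^{1/2}+s\ev\sigma^{1/2}$. The square of the right-hand side is at most $(1+s)\ev{\tau+s\sigma}$.
\end{proof}

In both cases the signal state is at least $p\proj1$. For the signal $\sigma$ we have $p=w\mu e^{-\mu}$, and for that of Lemma~\ref{sparse} we have $p=\nu e^{-\nu}/(1+s)^2$.

\section*{Wavelength tunable QKD}

We first bound the key rate, then find the phase sets for which it is linear in $\eta$, and finally convert this condition into a wavelength range. Let $h$ be the binary entropy, set to $0$ for negative arguments and to $1$ above $1/2$. Let $f$ be the inefficiency of error correction.

\begin{theorem}\label{rate}
If $Y>0$, the asymptotic secure key rate per key round against general attacks satisfies
\begin{equation}
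R\ge p\,Y\,[1-h(B/Y)]-fQ\,h(E).
\label{R}
\end{equation}
\end{theorem}

\begin{proof}
We may regard each signal as an exact single photon with probability $p$, independently of its mode, and as tagged otherwise. In a single-photon key round, Alice may equivalently prepare $(\ket0\ket{1_e}+\ket1\ket{1_l})/\sqrt2$. A phase error is a disagreement in the virtual protocol where both users measure such a round in the X basis. In that protocol Alice emits $\ket{1_+}$ or $\ket{1_-}$ with equal probability.

We use the standard reduction~\cite{GLLP,Koashi,Tamaki}. Suppose that, except with negligible probability, $n$ rounds contain at least $n_1$ detected single-photon key rounds, with a phase-error fraction at most $e_1$. Then $n_1[1-h(e_1)]-o(n)$ secret bits can be extracted, less the cost of error correction.

To bound these counts, label each round of the virtual protocol by Alice's emission and Bob's basis choice. The jitter is not part of the label, so there are finitely many labels $j$, with probabilities $\pi_j$ and states $\tau_j$. Alice can produce them by purifying $\bar\tau=\sum_j\pi_j\tau_j$ and measuring her half after the attack. Her measurement operators are $M_j=(\bar\tau^{-1/2}\pi_j\tau_j\bar\tau^{-1/2})^T$, which are bounded because $\pi_j\tau_j\le\bar\tau$.

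Suppose that $\sum_jc_j\tau_j\ge0$, where $c_j\ne0$ only for labels on which Bob measures X. Then $\sum_jc_jM_j/\pi_j\ge0$. Give a round the score $c_j/\pi_j$ if it has label $j$ and Bob obtains $b$, and zero otherwise. The expected score is non-negative for every joint state of that round, and hence also when conditioned on all earlier outcomes. By Azuma's inequality~\cite{Azuma}, the average score is at least $-\max_j(|c_j|/\pi_j)\sqrt{2\ln(1/\epsilon)/n}$, except with probability $\epsilon$. Every such operator inequality therefore holds asymptotically for the frequencies of $b$, whatever the attack.

We apply this to Lemma~\ref{decoy} in the three modes, combined with the loss-tolerant identity~\cite{Tamaki}
\[
\proj{1_+}+\proj{1_-}=\proj{1_e}+\proj{1_l}.
\]
Since $\min_kd_k\le\sum_ka_kd_k\le\max_kd_k$, the single-photon yield is at least $Y$ and the phase-error yield is at most $B$.
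\end{proof}

These estimates are accurate uniformly in the loss. Consider a channel with overall transmittance $\eta$, misalignment and dark-count probability $Y_0$, and let $Y_1$ be its single-photon yield. Its statistics do not depend on the global phase, so the $d_k$ are all equal. By Lemma~\ref{decoy}, each of $\underline Y$ and $\overline Y$ is then within $2\beta q_\sigma$ of the true value. The gain of $\sigma$ is at most $Y_0+\eta\bar n\le(1+\bar n)Y_1$. Thus $Y$ and $B$ are within $3\beta(1+\bar n)Y_1$ of their true values. As $x\to0$ we have $\beta\to0$, and Eq.~\eqref{R} becomes the ideal decoy-state formula with single-photon probability $p$. For pure loss it becomes $R\ge p\eta$.

We now show that wider gaps cannot be tolerated. Call a pulse $\ket{z;u}$ \emph{admissible} for a phase set $\Theta$ if $u\in\{e,l,+,-\}$ and either $z=0$ or $\arg z\in\Theta$. A channel is \emph{$\varepsilon$-close to loss $\eta$} if, for every admissible pulse, the probability of each of Bob's outcomes is within a factor $1\pm\varepsilon$ of its pure-loss value.

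We say that $\Theta$ \emph{supports a linear rate} if there are $c,\varepsilon>0$ with the following property. For all small $\eta$, some protocol with independent, identically distributed admissible pulses extracts $c\eta$ secret bits per pulse from every channel that is $\varepsilon$-close to loss $\eta$. The intensities and the classical processing may depend on $\eta$. The fixed tolerance $\varepsilon$ expresses the fact that a real link is never characterised with unlimited relative precision.

\begin{theorem}\label{attack}
Suppose that either (i) $\Theta$ misses an open arc of length $\pi/2$, or (ii) $\Theta$ misses some open arc and the admissible intensities are restricted to a fixed bounded range. For every $\varepsilon>0$ and all sufficiently small $\eta$, there is an attack that is $\varepsilon$-close to loss $\eta$ and limits the key rate to $\varepsilon\eta$.
\end{theorem}

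The attack extends unambiguous state discrimination~\cite{Dusek}. Eve uses coherence between photon numbers to imitate the one- and two-photon detections while learning the mode. Let $\gamma\le\pi/2$ be the length of the missing arc, and rotate its centre to the negative real axis. All amplitudes then lie in the closed sector $S=\{|\arg z|\le\pi-\gamma/2\}$. In case (ii) we truncate $S$ at the largest amplitude. We write $y=|z|^2$.

\begin{lemma}\label{poly}
In both cases, for every $\delta>0$ there are polynomials $V_0$ and $V_1$, with $V_0-1$ and $V_1$ divisible by $z^2$, such that on $S$
\begin{align}
\big||V_0|^2+(1+y)|V_1|^2-1-y\big|&\le\delta e^{y/2},\label{V1}\\
y|V_0|^2&\le\delta e^{y}.\label{V2}
\end{align}
\end{lemma}

\begin{proof}
We begin with rational functions. For $z\in S$ and $\alpha>0$ we have $|z+\alpha|\ge\sin(\gamma/2)\max(|z|,\alpha)$. So $z/(z+\alpha)$ is bounded, differs from $1$ by $O(\alpha/|z|)$, and has imaginary part $O(\min\{\alpha/|z|,|z|/\alpha\})$, with constants depending only on $\gamma$. Define
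\[
\xi(z)=\Big(\frac1T\sum_{j=1}^T\frac{z}{z+2^{-j}}\Big)^2 .
\]
Summing geometric series gives $\xi=O(1)$, $\mathrm{Im}\,\xi=O(1/T)$ and $z(1-\xi)=O(1/T)$, uniformly on $S$. For large $T$ we have $|1+\xi^2|\ge1/2$ on $S$, and we set
\[
v_0=\frac{1-\xi^2}{1+\xi^2},\qquad v_1=\frac{2\xi}{1+\xi^2}.
\]
Then $y|v_0|^2=O(T^{-2})$ and
\[
|v_0|^2+|v_1|^2=1+\frac{8(\mathrm{Im}\,\xi)^2}{|1+\xi^2|^2}=1+O(T^{-2}).
\]
We fix $T$ so that $v_0,v_1$ satisfy Eqs.~\eqref{V1} and \eqref{V2} with $\delta/2$.

The rational functions $(v_0-1)/z^2$ and $v_1/z^2$ have no poles in $S$ and vanish at infinity. It suffices to approximate them by polynomials in the norm $\sup_S|\cdot|\,e^{-y/8}$. Indeed, an error $\delta'\le1$ in this norm changes $|v_0|^2$ and $|v_1|^2$ by $O(\delta'(1+y^2)e^{y/4})$. In case (ii), Runge's theorem provides the approximation.

Case (i) is a classical problem of weighted approximation~\cite{Dzhrbashyan,Volberg}, and we include the argument. Let $m$ be a finite complex measure on $S$ that annihilates $z^ne^{-y/8}$ for all $n\ge0$. For $\zeta\notin S$ and every $n$,
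\[
C(\zeta):=\int\frac{e^{-y/8}\,dm(z)}{z-\zeta}=\frac{1}{\zeta^{n}}\int\frac{z^ne^{-y/8}\,dm(z)}{z-\zeta},
\]
because $(z^n-\zeta^n)/(z-\zeta)$ is a polynomial in $z$. Using $|z|^ne^{-y/8}\le(4n/e)^{n/2}$ and taking $n=\lfloor|\zeta|^2/4\rfloor$, we obtain
\[
|C(\zeta)|\le\|m\|\,e^{1/2-|\zeta|^2/8}/\mathrm{dist}(\zeta,S).
\]
Put $\zeta=-1-\sqrt\omega$ with $\mathrm{Re}\,\omega\ge0$. Since $\gamma=\pi/2$, we have $\mathrm{dist}(\zeta,S)\ge1/\sqrt2$ and $|\zeta|^2\ge|\omega|$. So $C$ is a bounded holomorphic function of $\omega$ in a half-plane, and is $O(e^{-|\omega|/8})$ on its boundary. The boundary integral $\int\ln|C|\,|d\omega|/(1+|\omega|^2)$ equals $-\infty$, which for such a function forces $C\equiv0$.

By analytic continuation, $C$ and its derivatives vanish everywhere outside $S$. By partial fractions, $m$ annihilates both rational functions multiplied by $e^{-y/8}$. The Hahn--Banach theorem in $C_0(S)$ now gives the approximation.
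\end{proof}

\begin{proof}[Proof of Theorem~\ref{attack}]
Each row of the Gram matrix of the four states $\ket{n_u}$ has off-diagonal moduli $0$, $2^{-n/2}$ and $2^{-n/2}$. For $n\ge3$ its least eigenvalue is therefore at least $1-2^{1-n/2}\ge1-2^{-n/6}$. Let $\bra{\tilde n_u}$ be the dual basis of their span. For a polynomial $W=\sum_{n\ge3}W_nz^n$, put $\bra{W,u}=\sum_nW_n\sqrt{n!}\bra{\tilde n_u}$, so that
\[
\braket{W,u|z;u'}=\delta_{uu'}\,e^{-y/2}\,W(z).
\]
Let $\Pi_n$ project onto $n$ photons. Eve uses the Kraus operators
\begin{align*}
K_0&=\sqrt\eta\,\Big(\Pi_1+\sum_u\ket{1_u}\bra{z(V_0-1),u}\Big),\\
K_{1u}&=\sqrt\eta\,\ket{1_u}\bra{zV_1,u},\\
K_{2u}&=\sqrt\eta\,\ket{1_u}\bra{z^2V_1,u},\qquad K_3=\eta\,\Pi_2,\\
K_{nmu}&=\Big[\tbinom nm\eta^m(1-\eta)^{n-m}\Big]^{1/2}\ket{m_u}\bra{\tilde n_u},
\end{align*}
where $n\ge3$ and $1\le m\le n$. In all other cases she sends the vacuum.

This is a valid operation for small $\eta$. The first four families act only on photon numbers up to some $n_0$ that is independent of $\eta$. On that subspace the total $\sum K^\dagger K$ is $O(\eta)$. On each higher photon number its norm is at most $[1-(1-\eta)^n]/(1-2^{-n/6})$, which is at most one for $\eta\le0.1$.

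For the input $\ket{z;u}$, Bob receives a mixture of the states $\ket{m_u}$. The probabilities for $m\ge2$ are exactly those of pure loss, and so is the contribution to $m=1$ from $n\ge3$. The remaining probability for $m=1$ is
\[
\eta ye^{-y}\big[|V_0|^2+(1+y)|V_1|^2\big],
\]
compared with $\eta ye^{-y}[1+(1-\eta)y]$ for pure loss. By Eq.~\eqref{V1}, the probabilities for $m=1$ and $m=0$ each change by at most $(\delta+\eta)\,\eta ye^{-y/2}$. Their pure-loss values, $\eta ye^{-\eta y}$ and $e^{-\eta y}$, are both at least $\eta ye^{-y/2}$. The attack is therefore $(\delta+\eta)$-close to loss $\eta$.

Eve records which operator acted. Unless it was $K_0$ or $K_3$, her record determines Bob's state, and his data are conditionally independent of Alice's. By Eq.~\eqref{V2}, $K_0$ acts with probability at most $\delta\eta$, and it delivers a two-dimensional system. The operator $K_3$ acts with probability at most $\eta^2$ and delivers a three-dimensional system. The mutual information between the users, conditioned on Eve's record, is thus at most $\delta\eta+\eta^2\log_23$. This bounds the key rate for any public discussion~\cite{Maurer}. Taking $\delta=\varepsilon/2$ and $\eta$ small completes the proof.
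\end{proof}

\begin{corollary}
A finite phase set supports a linear rate if and only if its largest gap is less than $\pi/2$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{attack}(i). For sufficiency, fix $x$ so that $\beta(1+\bar n)$ is small. A relative change $\varepsilon$ in the pure-loss statistics changes $d_k$ by at most $3\varepsilon e^{4x^2}\eta$ and $q_\sigma$ by at most $\varepsilon\eta\bar n$, and leaves $E=0$. For small fixed $\varepsilon$, Theorem~\ref{rate} then gives $R\ge p\eta/2$ for every $\eta$.
\end{proof}

Five evenly spaced phases therefore suffice, and no set of four does. Likewise, the modulator need not reach $2\pi$. Any swing greater than $3\pi/2$ accommodates five suitable levels, and no smaller swing is enough.

We can now fix the drive. Ten equally spaced voltages give $\theta_k=ka$, where the step $a$ depends on the wavelength $\lambda$. The gaps are at most $\max\{a,\,360^\circ-9a\}$, so the rate is linear for
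\begin{equation}
30^\circ<a<90^\circ .
\end{equation}
At both endpoints there is a gap of exactly $90^\circ$, so this interval cannot be extended. We take the dispersion-free response $a=36^\circ\lambda_0/\lambda$ with $\lambda_0=1675$~nm, which gives $670~\mathrm{nm}<\lambda<2010~\mathrm{nm}$. For a dispersive modulator, only this conversion from $a$ to $\lambda$ changes.

Across the O to U bands, from 1260~nm to 1675~nm, we have $36^\circ\le a<48^\circ$. With $\Delta=48^\circ$ and the intensity $\mu=0.4$ of Ref.~\cite{Griffiths}, Eq.~\eqref{w} gives
\[
w=\tfrac34\,e^{-0.4(\sec48^\circ-1)}>0.61,\qquad \bar n<0.54 .
\]
A single set of voltages and probabilities therefore retains 61\% of the ideal single-photon term over 415~nm, at every loss and without measuring $a$.

If $a$ is known, Alice can keep the voltages and change only the probabilities of the signal levels. She takes $p_9=0$ and $p_k\propto A_k$, where
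\[
\sum_{k=0}^8A_kX^k=\prod_{j=1}^4(1-2X\cos ja+X^2).
\]
This polynomial vanishes at $X=e^{ija}$ for $j=1,\dots,4$ and is positive at $X=1$. Lemma~\ref{sparse} thus applies with $M=4$, provided that all $A_k\ge0$.

To check this, write the polynomial as $(1-X)^{-1}\prod_{j=-4}^4(1-Xe^{ija})$. For $k\le4$, the $q$-binomial theorem gives
\begin{gather*}
A_{8-k}=A_k=1-r_1\big(1-r_2(\cdots(1-r_k))\big),\\
r_j=\frac{\sin[(10-j)a/2]}{\sin(ja/2)},
\end{gather*}
with $A_0=1$. For $36^\circ\le a\le48^\circ$ the denominator of $r_j$ is positive, and the numerator minus the denominator is $2\cos(5a/2)\sin[(5-j)a/2]\le0$. Hence $r_j\le1$. Also, $r_j<0$ exactly when $(10-j)a>360^\circ$, so any negative values come first. Evaluating $A_k$ from the inside, the brackets stay in $[0,1]$ while $r_j\ge0$ and are at least one afterwards. This proves $A_k\ge0$.

With $\nu=0.4$, $\mu=4$ and $\Delta=48^\circ$, the right-hand side of Eq.~\eqref{s} is below $4\times10^{-4}$, so we may take $s=0.02$. The signal then retains more than 96\% of the ideal single-photon term throughout the 415~nm range, with a mean photon number below $0.5$. In both examples the mean photon number exceeds $0.4$, which raises the cost of error correction through the gain $Q$.

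For ten evenly spaced phases we have $M=9$ and $\Delta=36^\circ$, and the same intensities allow $s=4\times10^{-5}$. Jittering four signals in $10^5$ then brings the single-photon term within $0.01\%$ of that for continuous randomisation, at every loss.

\section*{Discussion}

The angle of $90^\circ$ has a simple interpretation. The proof of Theorem~\ref{dom} starts from an ideal amplitude and lets it diffuse in the complex plane until it meets an available phase. The mean photon number that this adds is proportional to the mean exit time of Brownian motion from a wedge, which is finite exactly when the angle is below $\pi/2$~\cite{Spitzer}. The analytic tools we use are classical. What is new, to our knowledge, is the exact phase-randomised component in a discrete-phase source, and the resulting criterion for QKD.

Theorem~\ref{attack}(ii) shows that the peak intensity must grow with the loss. Against collective attacks, logarithmic growth is enough. Multiply $J(t)$ by $\exp(-\kappa\mu e^{2t})$ for some $\kappa>0$ and renormalise. By Jensen's inequality the normalising constant lies between $e^{-\kappa\bar n}$ and $1$. The proof of Theorem~\ref{dom}, with the exponent in $g$ multiplied by $1+\kappa$, then holds with $w$ replaced by $we^{-\kappa\mu\sec\Delta}$. Now replace by vacuum every pulse brighter than
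\[
\mu_{\max}=\bar n+(2/\kappa)\ln(1/\eta).
\]
This changes the emitted state by at most $\eta^2$ in trace distance. Under any collective attack, the outcome probabilities change by at most $\eta^2$. The conditional entropy that determines the key rate~\cite{DW} changes by $O(\eta^2\ln(1/\eta))$~\cite{Winter}. The rate thus changes by $o(\eta)$. We have not proved this truncated version against general attacks.

Our results remove the limit that phase modulation places on the tuning range, but they do not widen the gain spectrum of a laser. Using the full range would require several gain chips or a broader source~\cite{Xu}, suitable passive optics and receivers, and an intensity calibration at each wavelength. The percentages quoted are asymptotic limits for weak decoys. The second differences in Eq.~\eqref{dk} will need long blocks, and we have not optimised finite-size performance. At moderate loss with accurately known phases, the methods of Refs.~\cite{Sixto,Navarrete} may give more key. Theorem~\ref{attack} concerns the limit $\eta\to0$, and does not show that the experiment of Ref.~\cite{Griffiths} was insecure at the losses tested.

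\section*{Conclusion}

We have shown that a discrete-phase transmitter can reach a key rate linear in the transmittance exactly when its phases leave no gap of $90^\circ$. Random intensity jitter achieves this without knowledge of the phase values, and no design with bounded intensities can do so. Ten fixed voltages then serve a 3:1 range of modulator response, and retain most of the ideal single-photon key contribution across all the telecommunications bands. An experimental test would need one intensity modulator, driven with the jitter, after an existing tunable transmitter.

\end{document}
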